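\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\const}{\mathrm{const}\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Late Terms and Rigorous Asymptotics Beyond all Orders for Nonlinear Singularly Perturbed Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nonlinear analytic systems $\eps y'=F(x,y,\eps)$ of any dimension, under geometric assumptions on the unperturbed problem, we prove the factorial-over-power law for the late terms of the formal solution. The law holds to all orders and at a finite distance from the complex singularities which cause the divergence. Its constants are those of the inner equation. Truncation at the least term then gives the exponentially small terms of true solutions, together with their error-function onset. This justifies, for a general class of systems, the method of Kruskal--Segur and Chapman--King--Adams. At a generic turning point the constant equals $-1/\pi$ in every dimension.
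\end{abstract}

\section{Introduction and Main Results}

Exponentially small terms in singularly perturbed equations are usually computed by a procedure due to Dingle \cite{Di}, Berry \cite{Be} and Kruskal and Segur \cite{KS}, and put in its present form by Chapman, King and Adams \cite{CKA}. One assumes that the coefficients of the formal solution $\sum y_n(x)\eps^n$ behave like
\begin{equation}\label{ansatz}
S\,a(x)\,\frac{\Gamma(n+\gamma)}{\chi(x)^{n+\gamma}}\qquad(n\to\infty).
\end{equation}
One finds $S$ and $\gamma$ by matching with an inner problem at a complex singularity. One then truncates the series at its least term and solves for the remainder. Our purpose is to prove that this procedure is correct for nonlinear systems of arbitrary dimension.

The simplest illustration is $\eps y'=i(y-1/\chi)$, with $\chi=1-ix$. Here $y_n=n!\,\chi^{-n-1}$, and the true solutions are exponential integrals. As $x$ increases through $0$, a solution acquires the term $-2\pi i\,\eps^{-1}e^{-\chi/\eps}$. In this example $x$ and $\eps$ enter only through $\chi/\eps$, so that we are really dealing with an irregular singular point of an equation without a parameter.

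For such equations, Costin and Kruskal \cite{CK1} derived the late terms from their recurrence and used them to measure the terms beyond all orders. They treated first order nonlinear and second order linear equations, and later generic systems \cite{CK2}. In singular perturbation problems, an equation of this kind appears only as the inner limit. The difficulty is to pass from that limit to a point $x$ far from the singularity. The recurrence for $y_n(x)$ is nonlinear and loses a derivative at each step, and the estimates must not lose any exponential factor.

The rigorous results known to us concern particular equations or special classes. The law (\ref{ansatz}) and the error-function transition were proved for linear two-level systems by Hagedorn and Joye \cite{HJ} and by Betz and Teufel \cite{BT}. Scalar equations near a turning point are studied in \cite{Ma,FS}, and the Borel plane of the Painlev\'e I equation with a parameter in \cite{AMNO}. Splitting formulas containing an inner Stokes constant are proved by continuing true solutions into the complex domain, with an analysis adapted to each model \cite{Ge,BCS,BGP}. In applications, (\ref{ansatz}) continues to be used as an ansatz; see for instance \cite{KK,LCN}.

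We state the results below. Section 2 contains the estimates for divergent recurrences on which they rest, and Section 3 the proofs. In Section 4 we show that generic turning points always produce divergence, and discuss the Kruskal--Segur model.

\medskip
Consider the system
\begin{equation}\label{sys}
\eps y'=F(x,y,\eps),\qquad y\in\CC^m .
\end{equation}
Here $x$ is a local coordinate on a connected Riemann surface $X$, for instance a plane domain. We assume that $y_0$ is a holomorphic solution of $F(x,y_0,0)=0$ on $X$, that $F$ is holomorphic near the points $(x,y_0(x),0)$, and that
$$J(x)=D_yF(x,y_0(x),0)$$
is invertible on $X$. Thus turning points and singularities of $y_0$ have been removed from $X$. There is a unique formal solution $\hat y=\sum_{n\ge0}y_n(x)\eps^n$, and the $y_n$ are holomorphic on $X$.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $J$. Those of smallest modulus will be called \emph{least}. We measure lengths on $X$ by
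$$ds=\min_i|\lambda_i(x)|\,|dx|,$$
and write $\dist$ for the corresponding distance. Let $d(x)\in(0,\infty]$ be the infimum of the lengths of the paths that start at $x$ and eventually leave every compact subset of $X$.

\begin{Th}\label{T1}
If $x\in X$ and $0<R<d(x)$, then $y_n=O(n!\,R^{-n})$ uniformly in a neighborhood of $x$.
\end{Th}

We next describe the singularities which admit an inner equation. Let $x_0$ be a puncture of $X$, with local coordinate $t$. We call $x_0$ a \emph{scaling point} if, for some integer $p\ge1$ and some matrix $M(t)$ holomorphic and invertible for small $t\ne0$, the substitution
$$y=y_0+M(t)w,\qquad \eta=\eps/t^p$$
brings (\ref{sys}) to the form
\begin{equation}\label{scaled}
w=-\frac{\eta}{p}\,P(t)\,t\frac{dw}{dt}+g(t,w,\eta).
\end{equation}
We require that $P$ and $g$ be holomorphic at the origin, and that $g$ and $D_wg$ vanish when $w=0$, $\eta=0$. We also require that the eigenvalues of $P(t)$ of largest modulus be nonzero, simple, and equal in number for all small $t$, including $t=0$.

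The matrix $P$ is similar to $-pt^{p-1}(dt/dx)J^{-1}$, so these eigenvalues correspond to the least eigenvalues $\lambda_j$ of $J$. Their ratios are holomorphic and of modulus one, hence constant. After a holomorphic change of $t$, the \emph{singulants} are therefore
$$\chi_j(x)=-\int_{x_0}^x\lambda_j\,dx=\omega_jt^p,\qquad |\omega_j|=1,$$
and the largest eigenvalues of $P(t)$ are the constants $1/\omega_j$.

Write $D_yF(x,\hat y,\eps)=J+\eps J_1+\cdots$. The \emph{amplitude} $a_j$ is the solution of
$$Ja_j=\lambda_ja_j,\qquad \ell_j(a_j'-J_1a_j)=0,$$
where $\ell_j$ is a left eigenvector for $\lambda_j$. Thus $a_je^{-\chi_j/\eps}$ is the leading WKB solution of the variational equation. We shall see that
\begin{equation}\label{norm}
M^{-1}a_j=\chi_j^{\gamma_j}\,(e_j+O(t))\qquad(t\to0),
\end{equation}
with $e_j$ an eigenvector of $P(0)$. This defines $\gamma_j$, and it normalizes $a_j$ once $e_j$ and a branch of $\log\chi_j$ are chosen.

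The \emph{inner equation} is the limit of (\ref{scaled}) as $t\to0$ with $\eta$ fixed:
\begin{equation}\label{inner}
W=\eta^2P(0)\frac{dW}{d\eta}+g(0,W,\eta).
\end{equation}
It contains no parameter, and has a unique formal solution $\sum_{n\ge1}W_n\eta^n$.

Finally, we call $x_*\in X$ a \emph{regular point} if $d(x_*)<\infty$ and the following hold.
\begin{itemize}
\item[(a)] The set $\mathcal G=\{x:\dist(x_*,x)+d(x)=d(x_*)\}$ consists of finitely many arcs of length $d(x_*)$. They start at $x_*$, are otherwise disjoint, and end at scaling points.
\item[(b)] Near each point of $\mathcal G$, the least eigenvalues are simple and their number is constant.
\end{itemize}
In words, the nearest singularities are scaling points, and the least eigenvalues remain separated from the others on the way to them. We continue the $\chi_j$ and $a_j$ of each end point along the arc to $x_*$. This gives finitely many singulants $\chi$ near $x_*$, each with its own $a$, $\gamma$ and $p$.

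\begin{Th}\label{T2}
i) At a scaling point there are constants $S_j$ and vectors $e_{j,l}$ such that
\begin{equation}\label{innerlate}
W_n\sim\sum_jS_j\,\omega_j^{-n}\,\Gamma(n+\gamma_j)\Big(e_j+\sum_{l\ge1}e_{j,l}\,n^{-l}\Big).
\end{equation}

ii) In a neighborhood of a regular point,
\begin{equation}\label{late}
y_n(x)\sim\sum_{\chi}\frac{\Gamma(n+\gamma)}{\chi(x)^{n+\gamma}}
\Big(S\,a(x)+\sum_{k\ge1}n^{-k/p}\,b_k(x,\log n)\Big).
\end{equation}
Here $S$ is the constant attached to $\chi$ by (\ref{innerlate}), and the $b_k$ are polynomials in $\log n$ with holomorphic coefficients. For every $K$, truncating the inner sums far enough leaves an error
$$O\big(n!\,n^{-K}(\min_\chi|\chi(x)|)^{-n}\big),$$
uniformly in the neighborhood.
\end{Th}

The late terms determine the terms beyond all orders. Let $I=[x_-,x_+]$ be a real segment in $X$ on which the $\lambda_i$ are simple and $\Re\lambda_i\le0$. Assume that $d$ attains its minimum $d_*$ over $I$ only at an interior point $x_*$, and that $x_*$ is regular. Assume also that the eigenvalues which are least at $x_*$ are purely imaginary on $I$.

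We continue each $\chi$ and $a$ along $I$. It will be shown that $\chi(x_*)=\pm d_*$. When $\chi(x_*)>0$ we use the branch of $\log\chi$ that is real at $x_*$. Let $\sigma=\pm1$ be the sign of $\Im\chi'$, and let $\gamma_*$ be the largest of the $\Re\gamma$. For small $\eps>0$ put
$$N=\lfloor d_*/\eps\rfloor,\qquad Y_N=\sum_{n<N}y_n\eps^n,\qquad
\Phi(\tau)=\tfrac12\big(1+\operatorname{erf}(\tau/\sqrt2)\big).$$

\begin{Th}\label{T3}
Let $y$ be a solution of (\ref{sys}) with $y(x_-)=Y_N(x_-)+O(e^{-d_1/\eps})$ for some $d_1>d_*$. For small $\eps$ it exists on $I$, and uniformly on $I$
\begin{multline}\label{switch}
y(x)=Y_N(x)+2\pi i\sum_{\chi(x_*)>0}\sigma S\,\eps^{-\gamma}a(x)\,e^{-\chi(x)/\eps}\,
\Phi\Big(\frac{\sigma\Im\chi(x)}{\sqrt{\eps d_*}}\Big)\\
+o\big(\eps^{-\gamma_*}e^{-d_*/\eps}\big).
\end{multline}
\end{Th}

\noindent{\em Comments.}

1.) Everything in the leading terms of (\ref{late}) and (\ref{switch}) is given by quadratures, except for the constants $S$. These are read off from the recurrence of the inner equation. They are its Stokes constants, up to normalization (cf.\ \cite{CK2}). If some $S$ vanishes, (\ref{late}) remains a complete expansion, whose leading term may come later.

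2.) No condition is placed on the remaining eigenvalues in Theorem \ref{T2}. They may vary independently, coalesce, or resonate with the least ones. Since $P(0)$ may be singular, they may also be of a larger order at $x_0$. The pair $\pm i\omega(x)$ of a real oscillator is compatible with (b).

3.) The proofs use neither Borel summability nor the continuation of true solutions to complex $x$. As in \cite{CK1}, we estimate the formal solution from its recurrence and then solve for the remainder on the real line.

4.) An autonomous system with one slow variable takes the form (\ref{sys}) when that variable is used as the independent one; see Section 4. We do not treat several slow variables, singularities with more than one inner scale, or arcs along which (b) fails. To apply Theorem \ref{T3} on an infinite interval one needs, in addition, an estimate of the solution near infinity.

5.) Lemma \ref{Llin} is a uniform version of a principle of Bender \cite{Ben}. Lemma \ref{Lcone} is a majorant argument of Cauchy--Kovalevskaya type; majorants were used to obtain sharp exponents in averaging by Treschev \cite{Tr}. The variables $(t,\eta)$ are the usual blow-up variables at a turning point. The main new step is to combine these tools along the shortest arcs $\mathcal G$. This carries the inner expansion to $x_*$ with the loss of only a power of $n$, which is harmless because that expansion is proved to all orders.

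\section{Optimal estimates for a class of divergent recurrences}

With $y=y_0+u$ and $B=J^{-1}$, the system becomes
\begin{equation}\label{fix}
u=\eps Bu'+f(x,u,\eps),\qquad f=B\big(\eps y_0'+Ju-F(x,y_0+u,\eps)\big).
\end{equation}
Both $f$ and $D_uf$ vanish at $u=0$, $\eps=0$. We write $[\,\cdot\,]_n$ for the coefficient of $\eps^n$.

For $K\le i\le n/2$ we have $\binom ni\ge(n/i)^i\ge(n/i)^K2^{i-K}$. Hence
\begin{equation}\label{binom}
\sum_{K\le i\le n/2}\beta^i\binom ni^{-1}=O(n^{-K})\qquad(0<\beta<2,\ K\ge1).
\end{equation}

The first lemma shows that late terms obey a linear recurrence, up to an exponentially smaller error.

\begin{Le}\label{Llin}
Let $f(x,u,\eps)$ be holomorphic and bounded for $(u,\eps)$ in a fixed ball about $0$, uniformly for $x$ in some set, and let $D_uf(x,0,0)=0$. Let $\hat u=\sum_{n\ge1}u_n\eps^n$ with $u_n=O(n!\,R_1^{-n})$ uniformly on that set. Write $D_uf(x,\hat u,\eps)=\sum_{i\ge1}A_i\eps^i$. Then for $0<R<R_1$, uniformly in $x$,
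$$A_i=O(i!\,R^{-i}),\qquad
[f(x,\hat u,\eps)]_n=\sum_{1\le i<n/2}A_iu_{n-i}+O\big(n!\,(2R)^{-n}\big).$$
\end{Le}

\noindent{\em Proof.} Let $U_q=\sum_{n\le q}u_n\eps^n$. On the disk $|\eps|\le eR/q$, its $n$-th term is at most $\const\sqrt n\,(nR/(qR_1))^n$. By dominated convergence, $U_q$ tends to zero uniformly on these disks as $q\to\infty$. Cauchy's estimate then gives, for all large $q$ and all $i$,
\begin{equation}\label{cauchy}
|[f(x,U_q,\eps)]_i|+|[D_uf(x,U_q,\eps)]_i|\le\const\Big(\frac{q}{eR}\Big)^i .
\end{equation}
For $i\le q$ the second coefficient is $A_i$. Taking $i=q$ bounds $A_q$.

Now take $q=\lfloor n/2\rfloor$. Terms quadratic in $\hat u-U_q$ have order at least $2q+2>n$. The linear term contributes $\sum_{1\le i<n/2}A_iu_{n-i}$. The remaining term $[f(x,U_q,\eps)]_n$ is $O((n/(2eR))^n)$ by (\ref{cauchy}). $\square$

\medskip
Accordingly we define, for a sequence of functions $z_n$,
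\begin{equation}\label{L}
(Lz)_n=z_n-Bz_{n-1}'-\sum_{1\le i<n/2}A_iz_{n-i}.
\end{equation}
Wherever $y_n=O(n!\,R_1^{-n})$ with $R_1>R$, we have
\begin{equation}\label{Ly}
(Ly)_n=O\big(n!\,(2R)^{-n}\big).
\end{equation}

The second lemma transfers an estimate from an annulus to its center, with a gain equal to the radius. For $h=\sum h_k\xi^k$ put $\|h\|_\rho=\sum|h_k|\rho^k$. This norm is submultiplicative, and $\|h'\|_\rho=\partial_\rho\|h\|_\rho$. We call $B$ \emph{nonexpanding} on $|\xi|\le r$ if $\|Bh\|_\rho\le\|h\|_\rho$ for all $h$ and all $\rho\le r$.

Suppose that $B$ is block diagonal, consisting of constant scalars of modulus one and a block $B_0$ such that $B_0(0)$ has spectral radius less than one. Choose a norm on the last block with $|B_0(0)|<1$, and use the sum of the norms of the blocks. Then $B$ is nonexpanding on every disk contained in a small enough neighborhood of $0$.

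\begin{Le}\label{Lcone}
Let $0<r<r_1<D<2R$ and $s\in\mathbb R$. Let $B$, $A_i$, $z_n$ be holomorphic on $|\xi|\le r_1$, with $A_i=O(i!\,R^{-i})$ and $B$ nonexpanding on $|\xi|\le r$. Define $L$ by (\ref{L}), the prime denoting $d/d\xi$. Suppose that
$$n!\,n^s(D-|\xi|)^{-n}$$
bounds $|(Lz)_n|$ for $|\xi|\le r_1$ and bounds $|z_n|$ for $r\le|\xi|\le r_1$, up to a constant factor. Then
$$|z_n(0)|\le\const n!\,n^{s+4}D^{-n}.$$
The constant is uniform when the data satisfy the hypotheses uniformly.
\end{Le}

\noindent{\em Proof.} Cauchy's estimate on the circle of radius $\rho+1/n$ gives
$$\|z_n\|_r\le\const n!\,n^{s+1}(D-r)^{-n},\qquad
\|(Lz)_n\|_\rho\le\const n!\,n^{s+1}(D-\rho)^{-n}$$
for $\rho\le r$ and large $n$. Also $\|A_i\|_r=O(i!\,R^{-i})$. Put $\nu=s+4$ and
$$E_n(\rho)=\frac{(D-\rho)^{n+\nu}}{\Gamma(n+\nu+1)},\qquad
\Psi(\rho)=\sum_{n=n_0}^{n_1}\|z_n\|_\rho\,E_n(\rho),$$
where $n_0$ is large and fixed. Since $E_n'=-E_{n-1}$,
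$$-\Psi'=\sum_{n=n_0}^{n_1}\big(\|z_n\|_\rho E_{n-1}-\|z_n'\|_\rho E_n\big).$$
Insert the inequality
$$\|z_n\|_\rho\le\|z_{n-1}'\|_\rho+\sum_{1\le i<n/2}\|A_i\|_\rho\|z_{n-i}\|_\rho+\|(Lz)_n\|_\rho .$$
The terms with derivatives telescope, leaving a bounded term and a nonpositive one. The terms with $Lz$ sum to $O(\sum n^{-2})$. The total coefficient of $\|z_l\|_\rho E_l$ arising from the $A_i$ is at most
$$\const\sum_{1\le i<l}i!\,R^{-i}\frac{E_{l+i-1}}{E_l}
\le\const\sum_{1\le i<l}i\prod_{j=1}^{i-1}\frac{D}{R}\,\frac{j}{l+\nu+j}.$$
This is bounded for $l\ge n_0$, because $D<2R$ and $j/(l+\nu+j)\le l/(2l+\nu)$. The finitely many terms with $l<n_0$ are bounded as well.

Thus $-\Psi'\le\const(\Psi+1)$ on $[0,r]$, and $\Psi(r)\le\const$, with constants independent of $n_1$. Gronwall's inequality bounds $\Psi(0)$, and hence $|z_n(0)|E_n(0)$. $\square$

\medskip
The third lemma supplies approximate solutions of $Lz=0$. Consider a formal solution
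\begin{equation}\label{wkb}
V=e^{-\chi/\eps}\sum_{l\ge0}\eps^{l-\mu}Q_l(x,\log\eps)
\end{equation}
of the variational equation $V=\eps BV'+\sum_iA_i\eps^iV$, where the $Q_l$ are polynomials in $\log\eps$. Its \emph{model of order $K$} is the sequence
$$\mathcal M^K_n[V]=\sum_{l<K}Q_l(x,-\partial_\mu)\,\frac{\Gamma(n+\mu-l)}{\chi^{\,n+\mu-l}}.$$
We replace it by zero for the finitely many small $n$ at which the Gamma functions may have poles.

\begin{Le}\label{Lmodel}
On a compact set where $A_i=O(i!\,R^{-i})$ and $0<|\chi|<2R$,
$$\big(L\mathcal M^K[V]\big)_n=O\big(n!\,n^{\Re\mu-K}|\chi|^{-n}\big).$$
If $-\chi'$ is a simple eigenvalue of $J$ along a path, then the $Q_l$ continue analytically along that path.
\end{Le}

\noindent{\em Proof.} Associate with $\eps^{-\nu}e^{-\chi/\eps}$ the sequence $T^\nu_n=\Gamma(n+\nu)\chi^{-n-\nu}$. We have
$$T^{\nu-1}_n=T^\nu_{n-1},\qquad (T^\nu_{n-1})'=-\chi'T^\nu_n .$$
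So multiplication by $\eps$ corresponds to $z_n\mapsto z_{n-1}$, and $\eps\,d/dx$ to $z_n\mapsto z'_{n-1}$. The same is true after differentiation in $\nu$. Moreover
$$\partial_\nu^hT_n^\nu=O\big(n!\,n^{\Re\nu-1}(\log n)^h|\chi|^{-n}\big).$$
If we keep only the $A_i$ with $i\le K$, the variational equation leaves finitely many terms of order $\eps^{l-\mu}$ with $l\ge K$. These obey the stated bound. The terms with $i>K$ are bounded by (\ref{binom}).

The $Q_l$ satisfy $(I+\chi'B)Q_l=BQ'_{l-1}+\sum_iA_iQ_{l-i}$. This determines algebraically the part of $Q_l$ complementary to the eigenline of $-\chi'$. The solvability condition at the next order is a linear first order differential equation, with holomorphic coefficients, for the remaining component. The continuation follows by induction. $\square$

\section{Proofs and further results}

\noindent{\em Proof} of Theorem \ref{T1}.

Let $R(x)$ be the supremum of the $R$ such that $y_n=O(n!\,R^{-n})$ uniformly near $x$. This function is lower semicontinuous. It is positive, by the classical theorem that the formal solution of (\ref{sys}) satisfies $|y_n|\le c^{n+1}n!$ near any point where $J$ is invertible \cite{CRSS}.

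Closed balls of radius less than $d(x_1)$ about $x_1$ are compact. Indeed, if the supremum $\rho_0$ of the radii of the compact balls is finite, then the closed ball of radius $\rho_0$ is totally bounded but not compact. Joining the terms of a rapidly Cauchy, nonconvergent sequence in it shows that $d(x_1)\le\rho_0$.

Suppose that $R(x_1)<d(x_1)$. Choose $\theta<1$ and $\rho<d(x_1)$ with $R(x_1)<\theta\rho$. The function $R+\theta\dist(\cdot,x_1)$ attains its minimum over the closed ball of radius $\rho$ at an interior point $x_2$. With $R_2=R(x_2)$, we have near $x_2$
$$R(x)\ge R_2-\theta\dist(x,x_2).$$
Take $\theta<\theta'<1$ and use the coordinate $\xi=\theta'\min_i|\lambda_i(x_2)|\,(x-x_2)$. In this coordinate the matrix $B$ of (\ref{L}) has spectral radius $\theta'$ at $\xi=0$. So for small $r$ it is nonexpanding on the disks contained in $|\xi|\le2r$. There we also have $R(x)\ge R_2-\kappa|\xi|$, with some $\kappa<1$ independent of $r$.

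Let $\delta=(1-\kappa)r/4$ and $D=R_2+2\delta$. If $|\xi'|\le\delta$ and $r\le|\xi-\xi'|\le3r/2$, then
$$R(x)\ge D-|\xi-\xi'|+\delta .$$
For small $r$, (\ref{Ly}) holds on $|\xi|\le2r$ with $2R>D$. By compactness, Lemma \ref{Lcone} applies uniformly to the disks centered at these $\xi'$. Thus $y_n=O(n!\,n^4D^{-n})$ near $x_2$, which contradicts $D>R_2$. $\square$

\medskip
Theorem \ref{T2} is proved first near a scaling point.

\begin{Pro}\label{Ploc}
Near a scaling point, (\ref{norm}) holds and there are formal solutions
$$V_j=\eps^{-\gamma_j}e^{-\chi_j/\eps}\Big(a_j+\sum_{l\ge1}\eps^lQ_{j,l}(x,\log\eps)\Big)$$
of the variational equation, and constants $c_{jk}$, with the following property. For every $K$ and all large enough $K'$,
\begin{equation}\label{loc}
y_n-\sum_j\sum_{0\le k<K'}c_{jk}\,\mathcal M^{K'}_n[\eps^{k/p}V_j]=O\big(n!\,n^{-K}|t|^{-pn}\big),
\end{equation}
locally uniformly in a punctured disk independent of $K$. Moreover (\ref{innerlate}) holds with $S_j=c_{j0}$.
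\end{Pro}

\noindent{\em Proof.} We multiply $M$ by an invertible matrix holomorphic at $0$, so as to obtain
$$P(t)=\operatorname{diag}(1/\omega_j)\oplus P_0(t),$$
where $P_0(0)$ has spectral radius less than one. We take the $e_j$ as the first basis vectors. We work in a disk on which $P$ is nonexpanding and $\sup|P_0|<1$.

Put $\Theta=p^{-1}t\partial_t$. For $n\ge1$ we have $y_n=t^{-pn}Mw_n$, where $\hat w=\sum w_n(t)\eta^n$ is the formal solution of (\ref{scaled}). Its coefficients satisfy
$$w_n=P\,(n-1-\Theta)w_{n-1}+[g(t,\hat w,\eta)]_n ,$$
the bracket now referring to powers of $\eta$. So the $w_n$ are holomorphic at $t=0$, and $w_n(0)=W_n$.

$\bullet$ {\em A polynomial bound.} Near the puncture $ds=|d(t^p)|$, so $d(x)=|t|^p$ for small $t$. Theorem \ref{T1} and the maximum principle give $w_n=O(n!\,R^{-n})$ on a disk $|t|\le t_1$, for every $R<1$. We apply Lemma \ref{Llin} to $g$. For the rest of this proof $A_i$ denotes the coefficients of $D_wg(t,\hat w,\eta)$, and
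$$(Lz)_n=z_n-P\,(n-1-\Theta)z_{n-1}-\sum_{1\le i<n/2}A_iz_{n-i}.$$
Thus $A_i=O(i!\,R^{-i})$ and $(Lw)_n=O(n!\,(2R)^{-n})$ for every $R<1$.

Fix $r<t_1$, and take $R>\max(1/2,r/t_1)$. The operator $n-1-\Theta$ multiplies $t^k$ by $n-1-k/p$, which has modulus at most $n$ when $k\le n$. The Taylor coefficients with $k>n$ are controlled by the bound on $|t|\le t_1$. Hence, for some $\vartheta<1$,
$$\|(n-1-\Theta)w_{n-1}\|_r\le n\|w_{n-1}\|_r+O(n!\,\vartheta^n).$$
By (\ref{binom}), the numbers $m_n=\|w_n\|_r/n!$ satisfy
$$m_n\le(1+\const/n)\max_{l<n}m_l+O(\vartheta^n),$$
after increasing $\vartheta$ if necessary. Therefore $w_n=O(\Gamma(n)n^{s_0})$ on $|t|\le r$, for some $s_0$.

$\bullet$ {\em The formal solutions.} Fix $j$ and write $\omega=\omega_j$. Define $\gamma=\gamma_j$ and the nonvanishing holomorphic function $\alpha=\alpha_j$ by
\begin{equation}\label{alpha}
\gamma=\omega A_1^{jj}(0),\qquad \Theta\alpha=\big(\gamma-\omega A_1^{jj}(t)\big)\alpha,\qquad\alpha(0)=1 .
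\end{equation}
We look for a solution $e^{-\omega/\eta}\eta^{-\gamma}\sum_l\eta^lH_l(t,\log\eta)$ of the variational equation of (\ref{scaled}). With $\partial$ the derivative in $\log\eta$, the conditions are
$$(I-\omega P)H_l=-P(\Theta+\gamma-l+1-\partial)H_{l-1}+\sum_{i\ge1}A_iH_{l-i}.$$
These determine all the components of $H_l$ except the $j$-th, which we write as $G_l/\alpha$. By (\ref{alpha}), row $j$ of the next equation reads
$$(\Theta-l-\partial)G_l=\text{terms already known},$$
with zero on the right when $l=0$. We take $G_0=1$, so that $H_0=e_j/\alpha_j$.

On the coefficient of $t^k$ the operator is $k/p-l-\partial$. For $k\ne pl$ it is invertible on polynomials in $\log\eta$ of a given degree, uniformly in $k$. For $k=pl$ we solve by integrating in $\log\eta$. So each $H_l$ is a polynomial in $\log\eta$ with coefficients holomorphic in the disk. By induction there are no logarithms at $t=0$.

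Multiplying this solution by $\omega^\gamma M$ gives $V_j$, with $a_j=\chi_j^{\gamma_j}Me_j/\alpha_j$. This proves (\ref{norm}).

Now $\eps^{k/p}=t^k\eta^{k/p}$, and the model of $\eta^{-\nu}(\log\eta)^he^{-\omega/\eta}$ is
$$t^{-pn}(-\partial_\nu)^h\big(\Gamma(n+\nu)\,\omega^{-n-\nu}\big).$$
Consequently $t^{pn}M^{-1}\mathcal M_n^{K'}[\eps^{k/p}V_j]$ is holomorphic in the whole disk. It equals a nonzero constant times
\begin{equation}\label{lead}
\Gamma(n)\,\omega_j^{-n}n^{\gamma_j-k/p}\,t^k\big(e_j/\alpha_j+O(n^{-1/2})\big),
\end{equation}
and the constant is $1$ for $k=0$. By the computation in Lemma \ref{Lmodel}, $L$ maps this sequence to one which is $O(n!\,n^{\Re\gamma_j-K'})$.

$\bullet$ {\em Improvement of the remainder.} In this step all estimates are locally uniform in $|t|<r$. Suppose that $z_n$ is holomorphic there, with
$$z_n=O(\Gamma(n)n^s),\qquad (Lz)_n=O(\Gamma(n)n^{s-2}).$$
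We claim that there are constants $c'_{jk}$ such that
\begin{equation}\label{step}
\frac{z_n}{\Gamma(n)}=\sum_{j,k}c'_{jk}\,\omega_j^{-n}n^{\gamma_j-k/p}\,t^k\frac{e_j}{\alpha_j}+O(n^{s-1}\log n),
\end{equation}
the sum being over $k\ge0$ with $s-1<\Re\gamma_j-k/p\le s$.

By (\ref{binom}) and Cauchy's estimate, $u_n=z_n/\Gamma(n)$ satisfies
$$u_n=Pu_{n-1}+n^{-1}(A_1-P\Theta)u_{n-1}+O(n^{s-2}).$$
Since $\sup|P_0|<1$, the last block of $u_n$ is $O(n^{s-1})$.

For the $j$-th component let $\ell=\alpha e_j^{T}$, and choose a holomorphic row $\ell_1$ with
$$\ell_1(I-\omega P)=\omega\ell A_1-\gamma\ell+\Theta\ell .$$
This is possible because the $j$-th entry of the right side vanishes, by (\ref{alpha}). Substitution shows that $v_n=\omega^n(\ell+n^{-1}\ell_1)u_n$ satisfies
$$v_n=\Big(1+\frac{\gamma-\Theta}{n}\Big)v_{n-1}+O(n^{s-2}).$$
Put $\beta_k=\gamma-k/p$. For any $r_1<r$, the Taylor coefficients of $v_n$ therefore obey
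$$v_{n,k}=(1+\beta_k/n)\,v_{n-1,k}+O(n^{s-2}r_1^{-k}),\qquad v_{n,k}=O(n^sr_1^{-k}).$$

For fixed $k$ the homogeneous equation has a solution $n^{\beta_k}(1+O(1/n))$, and we use variation of constants. If $\Re\beta_k>s-1$ we obtain $v_{n,k}=c'_{jk}n^{\beta_k}+O(n^{s-1})$, where $c'_{jk}=0$ if $\Re\beta_k>s$. If $\Re\beta_k\le s-1$ we obtain $v_{n,k}=O(n^{s-1}\log n)$.

For large $k$ we need a uniform bound. Let $\kappa=|s|+3$. If $k$ is large and $n\ge k$, then
$$|1+\beta_k/n|\le1-(k/p-|\gamma|)/n\le1-\kappa/n .$$
Starting the recurrence at $n=k$ gives
$$|v_{n,k}|\le\const r_1^{-k}\Big(k^s(k/n)^\kappa+\sum_{l=k}^nl^{s-2}(l/n)^\kappa\Big)
\le\const k\,r_1^{-k}n^{s-1}.$$
For $n<k$ the last bound is immediate. Summing over $k$ for $|t|<r_1$ proves (\ref{step}), since $r_1<r$ is arbitrary.

$\bullet$ {\em Conclusion.} Start with $z=w$ and $s=s_0$. By (\ref{lead}) and (\ref{step}), subtracting finitely many models replaces $s$ by $s-1/2$. If $K'$ is large, the hypothesis on $Lz$ is preserved for as many steps as we please. Increasing $K'$ changes the models by terms too small to affect the constants already found. This proves (\ref{loc}), in a form which holds for $w_n$ on the whole disk. At $t=0$ only the terms with $k=0$ remain and there are no logarithms, which gives (\ref{innerlate}). $\square$

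\medskip
\noindent{\em Proof} of Theorem \ref{T2}.

Part i) is contained in Proposition \ref{Ploc}. We return to the operator (\ref{L}).

By (b), the least eigenvalues have constant ratios near each point of $\mathcal G$. So $\xi=\int\lambda_j\,dx$, for any least $\lambda_j$, is a local coordinate in which $ds=|d\xi|$. The arcs of $\mathcal G$ are shortest paths, hence straight in this coordinate. It follows that each singulant maps its arc onto a segment ending at $0$, and that $|\chi|=d$ on the arc.

By Lemma \ref{Lmodel} the $V_j$ continue along the arc. For $x\in\mathcal G$, let $m^{K'}_n$ be the sum of the models in (\ref{loc}) over all the arcs through $x$. Near $x$ let $D_0=\min|\chi|$, the minimum being over the singulants of those arcs. Call $x$ \emph{good} if it has a neighborhood on which, for every $K$ and all large $K'$,
\begin{equation}\label{good}
y_n-m_n^{K'}=O\big(n!\,n^{-K}D_0^{-n}\big).
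\end{equation}
The good points form an open subset of $\mathcal G$. By Proposition \ref{Ploc} they include the points near the ends of the arcs. We show that $x$ is good whenever all the points beyond $x$, on the arcs through $x$, are good. It then follows that all the points of each arc other than $x_*$ are good, and finally that $x_*$ is good.

Center the coordinate $\xi$ at $x$, and let $D=d(x)$. Choose $r$ so small that the following hold on $|\xi|\le2r$.
\begin{itemize}
\item The disk meets only the arcs through $x$.
\item After a holomorphic change of basis, $B$ has the block form described before Lemma \ref{Lcone}, and is nonexpanding on all subdisks. Such a change conjugates the $A_i$ and adds a bounded term to $A_1$.
\item The bounds on $A_i$ and (\ref{Ly}) hold with $2R>D+2r$. This is possible by Theorem \ref{T1}, since $d\ge D-|\xi|$.
\end{itemize}
Put $z_n=y_n-m_n^{K'}$. By (\ref{Ly}) and Lemma \ref{Lmodel}, for large $K'$,
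\begin{equation}\label{Lz}
(Lz)_n=O\big(n!\,n^{-K}D_0^{-n}\big)\qquad(|\xi|\le2r).
\end{equation}

Consider a point $x'$ of the annulus $r/2\le|\xi|\le2r$. Every singulant satisfies $|\chi(x')|\ge D-|\xi|$, with equality only if $x'$ lies beyond $x$ on the arc of $\chi$. Likewise $d(x')\ge D-|\xi|$. If equality holds here, then
$$\dist(x_*,x')+d(x')\le\dist(x_*,x)+D=d(x_*),$$
so $x'\in\mathcal G$, and $x'$ lies beyond $x$ on an arc.

There are thus two cases. If $x'$ lies beyond $x$ on an arc, it is good. Then (\ref{good}) holds near $x'$ with the models of that arc, and the models of the other arcs are exponentially smaller than $n!\,(D-|\xi|)^{-n}$. Otherwise all the models are exponentially smaller than this quantity near $x'$, and so is $y_n$, by Theorem \ref{T1}. By compactness there is $\delta\in(0,r)$, independent of $K$, such that on the annulus
\begin{equation}\label{annulus}
|z_n|\le\const n!\,\Big(n^{-K}D_0^{-n}+(D-|\xi|+\delta)^{-n}\Big).
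\end{equation}

Let $|\xi'|\le\delta/3$. The function $D_0$ is $1$-Lipschitz in $\xi$, and $D_0(0)=D$. Hence
$$D_0(\xi)\ge D_0(\xi')-|\xi-\xi'|,\qquad
D-|\xi|+\delta\ge D_0(\xi')-|\xi-\xi'|+\delta/3 .$$
By (\ref{Lz}) and (\ref{annulus}), Lemma \ref{Lcone} applies to the disk centered at $\xi'$, with radii $r$ and $3r/2$, with $s=-K$, and with $D_0(\xi')$ in place of $D$. It gives
$$z_n(\xi')=O\big(n!\,n^{4-K}D_0(\xi')^{-n}\big),$$
uniformly in $\xi'$. Since $K$ is arbitrary, $x$ is good.

Finally, (\ref{late}) follows from (\ref{good}) at $x_*$ by applying Stirling's series to the models. The leading term of $c_{j0}\mathcal M_n^{K'}[V_j]$ is $S_ja_j\Gamma(n+\gamma_j)\chi_j^{-n-\gamma_j}$. $\square$

\medskip
\noindent{\em Proof} of Theorem \ref{T3}.

Each arc of $\mathcal G$ leaves $I$ at a right angle, since otherwise moving its initial point along $I$ would shorten it. Thus $\chi'/\chi$ is imaginary at $x_*$. As $\chi'$ is imaginary on $I$, we get $\chi=\pm d_*+i\Im\chi$ on $I$.

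Fix $R$ with $d_*/1.1<R<d_*$. Let $I_0$ be a small interval about $x_*$. On $I_0$ all the singulants have the same modulus $D(x)$, and $D(x)\ge d_*+c(x-x_*)^2$ with $c>0$. On $I\setminus I_0$ let $D$ be a constant slightly larger than $d_*$. We may assume that $D<3R/2$. By Theorems \ref{T1} and \ref{T2},
\begin{equation}\label{env}
y_n=O\big(n!\,n^{\gamma_*-1}D^{-n}\big)\quad\text{on }I .
\end{equation}
Put $E(x)=N!\,N^{\gamma_*-1}(\eps/D(x))^N$. Stirling's formula gives
\begin{equation}\label{intE}
\eps^{-1}\int_IE\,dx=O\big(\eps^{-\gamma_*}e^{-d_*/\eps}\big).
\end{equation}

$\bullet$ {\em The defect of $Y_N$.} Let $u=Y_N-y_0$ and
$$\Delta=B\big(F(x,Y_N,\eps)-\eps Y_N'\big)=u-\eps Bu'-f(x,u,\eps).$$
We claim that, for some $d_2>d_*$,
\begin{equation}\label{defect}
\Delta=-\eps^Ny_N+O(E/N)+O(e^{-d_2/\eps}).
\end{equation}
With $N$ held fixed, the Taylor polynomial of degree $N$ of $\Delta$ in $\eps$ is $-\eps^Ny_N$. So we have to estimate the corresponding Taylor remainder of $f(x,u,\eps)$. Write $u=U_q+T$ with $q=\lfloor N/2\rfloor$, so that
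$$f(x,u,\eps)=f(x,U_q,\eps)+D_uf(x,U_q,\eps)T+O(|T|^2).$$

The last term vanishes to order greater than $N$ at $\eps=0$. The sequence $l!\,(\eps/R)^l$ is log-convex, so $|T|^2=O(N^4(d_*/(2eR))^N)$. By (\ref{cauchy}), the remainder of the first term is $O((d_*/(2eR))^N)$. Both are exponentially smaller than $e^{-d_*/\eps}$.

For $h\le q+1$, the terms of order at least $h$ in $D_uf(x,U_q,\eps)$ sum to $O(h!\,(\eps/R)^h)$. Indeed, by Lemma \ref{Llin} and (\ref{cauchy}) they are bounded by a geometrically decreasing sequence that begins with a term of this size. So the remainder of the middle term is at most
$$\const\eps^{N+1}\sum_{2\le h\le N-q}h!\,R^{-h}|y_{N+1-h}| .$$
This is $O(E/N)$ by (\ref{env}) and (\ref{binom}), which proves (\ref{defect}).

$\bullet$ {\em The remainder.} The function $z=y-Y_N$ satisfies
$$\eps z'=\big(J+\eps J_1+O(\eps^2)\big)z+J\Delta+O(|z|^2).$$
Let $\mathbf a(x)$ be the matrix whose columns are amplitudes for all the eigenvalues. Since these are simple on $I$, a substitution with matrix $\mathbf a+O(\eps)$ reduces the linear part to $\operatorname{diag}(\lambda_i)+O(\eps^2)$. As $\Re\lambda_i\le0$, the propagator from $x'$ to $x\ge x'$ is
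$$\mathbf a(x)\operatorname{diag}\Big(\exp\frac1\eps\int_{x'}^x\lambda_i\Big)\mathbf a(x')^{-1}+O(\eps).$$
Variation of constants, (\ref{intE}) and a continuity argument show that $y$ exists on $I$ and that $z=O(\eps^{-\gamma_*}e^{-d_*/\eps})$.

The following therefore contribute only $o(\eps^{-\gamma_*}e^{-d_*/\eps})$ to $z$: the initial value, the quadratic term, the errors in (\ref{defect}) and in the propagator, the forcing outside $I_0$, and the terms with $k\ge1$ in (\ref{late}). Using $Ja=-\chi'a$, we find that each singulant contributes
\begin{equation}\label{hankel}
S\,\eps^{-\gamma}a(x)\,e^{-\chi(x)/\eps}\;\Gamma(N+\gamma)\int e^{\zeta}\zeta^{-N-\gamma}\,d\zeta .
\end{equation}
Here $\zeta=\chi(x')/\eps$, and $x'$ runs over $I_0\cap[x_-,x]$.

Put $\Im\zeta=\tau\sqrt N$. If $\chi(x_*)>0$, then $\Re\zeta=N+O(1)$. By Stirling's formula,
$$\Gamma(N+\gamma)\,e^\zeta\zeta^{-N-\gamma}\,\frac{d\zeta}{d\tau}\longrightarrow i\sqrt{2\pi}\,e^{-\tau^2/2},$$
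with a Gaussian majorant on the range of integration. Since $\tau$ increases with $x'$ when $\sigma=1$ and decreases when $\sigma=-1$, (\ref{hankel}) gives the corresponding term of (\ref{switch}).

If $\chi(x_*)<0$, then $\Re\zeta=-N+O(1)$. The modulus of the integrand in (\ref{hankel}), together with the factors in front of it, has the same size as before. But the integrand now contains the factor $e^{2i\tau\sqrt N}$, and the rest converges in $L^1(d\tau)$ after normalization by a constant. By the Riemann--Lebesgue lemma the contribution is $o(\eps^{-\gamma_*}e^{-d_*/\eps})$, uniformly in $x$. $\square$

\section{Divergence of the asymptotic series at a generic turning point}

Section 4 of \cite{CK1} shows, for a family of linear equations, that the formal solution diverges unless a certain constant vanishes. At a generic turning point of (\ref{sys}) the corresponding constant never vanishes.

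Let $F$ be holomorphic near $(x_0,y_*,0)$ and vanish at that point. Suppose that $D_yF$ has there a simple eigenvalue $0$, with right and left eigenvectors $v$ and $\ell$, $\ell v=1$. The point is a \emph{fold} if
$$\ell F_x\ne0,\qquad \beta:=\tfrac12\,\ell D_y^2F(v,v)\ne0 .$$
With $t^2=x-x_0$, and after rescaling $v$ and $\ell$, we then have $y_0=y_*+tv+O(t^2)$. We regard the fold as a puncture of the Riemann surface of $y_0$.

\begin{Pro}\label{Pfold}
A fold is a scaling point with $p=3$ and a single singulant. If $a$ is normalized by $a=y_0-y_*+O(t^2)$, then $\gamma=0$ and $S=-1/\pi$. Hence, at every regular point whose only arc ends at a fold,
$$y_n(x)=-\frac1\pi\,\frac{(n-1)!}{\chi(x)^n}\,\big(a(x)+o(1)\big).$$
This applies to all points near a fold. In particular the formal solution diverges there, and $d(x)$ cannot be replaced by a larger number in Theorem \ref{T1}.
\end{Pro}

\noindent{\em Proof.} The least eigenvalue is $2\beta t+O(t^2)$. So $tB$ is holomorphic at $t=0$, where it equals $v\ell/(2\beta)$, and $\chi=-\frac43\beta t^3+O(t^4)$. Substituting $u=tw$ and $\eps=\eta t^3$ in (\ref{fix}) gives
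$$w=tB\Big(\frac\eta2\Big(t\frac{dw}{dt}+w+v\Big)-\frac12D_y^2F(w,w)+t\,g_1(t,w,\eta)\Big),$$
where $g_1$ is holomorphic and $g_1$, $D_wg_1$ vanish at $w=0$, $\eta=0$. This has the form (\ref{scaled}), and $P(0)=-3v\ell/(4\beta)$ has a single nonzero eigenvalue.

At $t=0$ we get $W=Uv$. In the variable $\kappa=-3\eta/(4\beta)$, which is the limit of $\eps/\chi$, the inner equation reads
\begin{equation}\label{ricc}
U=\kappa^2\frac{dU}{d\kappa}-\frac\kappa3(1+U)-\frac12U^2 .
\end{equation}
Let $h=\sum h_n\kappa^n$ be the Airy series, with
$$h_n=\frac{\Gamma(n+\frac56)\Gamma(n+\frac16)}{2\pi\,n!}\sim\frac{\Gamma(n)}{2\pi}.$$
It satisfies $h'=\kappa^2h''+2\kappa h'+\frac5{36}h$. Substitution shows that the formal solution of (\ref{ricc}) is
$$U=-\kappa/3-2\kappa^2(\log h)' .$$
By Lemma \ref{Llin} and (\ref{binom}), the $n$-th coefficient of $\log h$ is $h_n(1+O(1/n))$. Thus $U_n\sim-\Gamma(n)/\pi$, and comparison with (\ref{innerlate}) gives $\gamma=0$ and $S=-1/\pi$.

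Near the fold $d=|\chi|$, and $\mathcal G$ is the single arc on which $\arg\chi$ is constant. So the points there are regular, and Theorem \ref{T2} applies. $\square$

\medskip
We end by checking the theorems against the model of crystal growth $\eps^2\theta_{sss}+\theta_s=\cos\theta$ of \cite{KS}, for which rigorous treatments are available \cite{AM,HM}. Define $x$ by $\theta=2\arctan\tanh(x/2)$, and put
$$\theta_s=(1+\phi)\operatorname{sech}x,\qquad \eps\theta_{ss}=\psi\operatorname{sech}x .$$
The equation becomes
$$\eps\phi'=\frac{\psi}{1+\phi}+\eps(1+\phi)\tanh x,\qquad
\eps\psi'=-\frac{\phi}{1+\phi}+\eps\psi\tanh x .$$
Here $y_0=0$, the eigenvalues are $\pm i$, and $J_1=\operatorname{diag}(2,1)\tanh x$. The poles of $\tanh x$ are scaling points with $p=1$ and $M=I$. The amplitudes are multiples of $(\cosh x)^{3/2}(1,\pm i)$, so $\gamma=3/2$. On the real axis $d$ is smallest at $x_*=0$, which is regular with two arcs, and $d_*=\pi/2$.

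In the inner equation put $\eta=i\kappa$ and $\psi=-i\tilde\psi$. With $\mathcal E\kappa^n=(n+1)\kappa^{n+1}$, it becomes
$$\tilde\psi=(1+\phi)(\mathcal E\phi+\kappa),\qquad
\phi=\frac{\mathcal E\tilde\psi}{1-\mathcal E\tilde\psi}.$$
All the coefficients are nonnegative, $\phi$ is even, and $\phi_2=2$. Moreover $\tilde\psi_n\ge(n+1)\phi_{n-1}$ and $\phi_n\ge n\tilde\psi_{n-1}$. Hence $\phi_n\ge n^2\phi_{n-2}$, and $\phi_n\ge c\,\Gamma(n+3/2)$ for even $n\ge2$, with $c>0$. By (\ref{innerlate}) and parity, both constants $S$ are nonzero.

Theorem \ref{T3} now shows that a solution which starts on the truncated series acquires, at $x=0$, an oscillation of exact order $\eps^{-3/2}e^{-\pi/(2\eps)}$. This corresponds to the order $\eps^{-5/2}e^{-\pi/(2\eps)}$ found for $\theta_{ss}$ in \cite{KS}.

\end{document}
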